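\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\W{\mathcal W}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\cS{\mathcal S}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\tL{\widetilde L}
\def\e{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{q}{Main Question}
\newtheorem*{TC}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{question}[prop]{Question}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remarks}
\numberwithin{equation}{section}
\begin{document}
\title[A converse to Reeb stability]{A converse to the Reeb Stability Theorem\\ for compact foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a closed connected orientable manifold of dimension at most $3$. We prove that $L$ is a leaf of a foliation of a closed manifold, with all leaves compact and with volume unbounded near $L$, if and only if $\pi_1(L)$ is infinite. Every closed manifold covered by a Euclidean space is such a leaf, but the equivalence fails in every dimension above $3$. These foliations are continuous with smooth leaves, so they belong to the class that contains the center foliations of partially hyperbolic diffeomorphisms.

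We also construct $C^\infty$ compact foliations of closed connected manifolds in which
\begin{enumerate}
\item every closed connected manifold of a given dimension occurs as a leaf, or
\item the volume is unbounded near a given closed hyperbolic $3$-manifold.
\end{enumerate}
The first construction answers a question from Langevin's list.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
A foliation is {\it compact} if each of its leaves is compact. A leaf of a compact foliation is {\it stable} if the volume of the leaves is bounded near it, and {\it unstable} otherwise. Sullivan~\cite{S} discovered that unstable leaves occur on closed manifolds.

Pugh asked whether a compact center foliation of a partially hyperbolic diffeomorphism can have unstable leaves. Gogolev~\cite{G}, Carrasco~\cite{Car}, and De Martino and Martinchich~\cite{DM} ruled this out under various hypotheses. Bohnet and Bonatti~\cite{BB} described the dynamics when all center leaves are stable.

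One of the cases treated in~\cite{G}, that of simply connected leaves, needs no dynamics: by the Reeb Stability Theorem, a leaf with finite fundamental group is stable. One would like to know whether any other topological property of a leaf has the same effect.

\begin{q}
Which closed manifolds are unstable leaves of compact foliations of closed manifolds? Which ones can be leaves at all of a compact foliation of a closed connected manifold that has unstable leaves?
\end{q}

For simply connected manifolds the second part is Question A.1.2 of~\cite{L}. It is recorded as open in~\cite[1.3.3]{G}. We answer the second part completely, and the first part for surfaces, for orientable $3$-manifolds, and for all manifolds covered by a Euclidean space.

\subsection{Regularity}
Center foliations are usually not differentiable. For this reason we work in the class used in~\cite{G}. By a {\it foliation} of a smooth manifold we mean one that has continuous charts, $C^1$ leaves and a continuous tangent plane field. A foliation is {\it smooth} if it has $C^\infty$ charts. Manifolds are Hausdorff, second countable and without boundary, and ``covered by $\R^k$'' or ``covered by $S^k$'' refers to the diffeomorphism type of the universal cover.

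\subsection{Statements of results}
No single leaf forces the volume to be bounded on the whole manifold.

\begin{theorem}\label{TA}
For every $k\ge2$ there is a smooth compact foliation of a closed connected manifold such that every closed connected $k$-manifold is diffeomorphic to a leaf with trivial holonomy. This foliation has both simply connected leaves and unstable leaves.
\end{theorem}

Next we turn to the unstable leaves themselves.

\begin{theorem}\label{TB}
Let $L$ be a closed connected manifold with a finite cover that fibers smoothly over the circle. Then $L$ is an unstable leaf of a smooth compact foliation of a closed connected manifold.
\end{theorem}

By Agol's theorem~\cite{A} this applies to every closed hyperbolic $3$-manifold. In the opposite direction we have a stability theorem in which the fundamental group is arbitrary.

\begin{theorem}\label{TS}
Let $L=L_0\#S$, where $L_0$ and $S$ are closed connected manifolds and $S$ is simply connected but not a homotopy sphere. Then $L$ is stable in every compact foliation of which it is a leaf.
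\end{theorem}

Our principal result is the following.

\begin{TC}
Let $L$ be a closed connected $k$-manifold with infinite fundamental group. Assume that either
\begin{enumerate}
\item $L$ is covered by $\R^k$, or
\item $k\ge3$ and $L$ is a connected sum of manifolds covered by $\R^k$, manifolds covered by $S^k$, and copies of $S^1\times S^{k-1}$.
\end{enumerate}
Then $L$ is an unstable leaf of a compact foliation of a closed connected manifold. Moreover, the holonomy homomorphism of $L$ is injective on $\pi_1(L)$.
\end{TC}

Thus every torsion-free cocompact group of isometries of a symmetric space of non-compact type that is discrete occurs as a holonomy group in a compact foliation of a closed manifold. This includes groups with property (T).

\begin{cor}\label{cor}
A closed connected surface, or a closed connected orientable $3$-manifold, is an unstable leaf of some compact foliation of a closed manifold if and only if its fundamental group is infinite. For every $k\ge4$ the corresponding statement about $k$-manifolds is false.
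\end{cor}

\begin{proof}
The ``only if'' part is Reeb's theorem. A closed surface with infinite fundamental group is covered by $\R^2$. By the prime decomposition and geometrization, every closed orientable $3$-manifold is a connected sum as in the Main Theorem; see~\cite{AFW}. For $k\ge4$ apply Theorem~\ref{TS} to $\mathbb T^k\#(S^2\times S^{k-2})$.
\end{proof}

\begin{question}
Can a surface of genus $2$ be an unstable leaf of a smooth compact foliation?
\end{question}

\begin{remark}
\begin{enumerate}
\item[]
\item The leaves in the Main Theorem are $C^\infty$ submanifolds. We make no claim that the holonomy is differentiable.
\item The codimension in our examples is large, and we have not tried to reduce it. For $C^1$ foliations of closed manifolds it has to be at least $3$~\cite{E1,EMS,V1}.
\item We do not settle Pugh's question, and our examples are not claimed to be center foliations. They show that for orientable leaves of dimension at most $3$, any stability result for a center leaf that goes beyond Reeb's has to use more than the topology of that leaf.
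\end{enumerate}
\end{remark}

\subsection{Earlier work}
Unstable leaves were first found on non-compact manifolds, by Reeb~\cite{R} and Epstein~\cite{E1}. On closed manifolds there are the circle foliations of Sullivan and Thurston~\cite{S} and of Epstein and Vogt~\cite{EV}. Vogt~\cite{V2} constructed compact foliations of Euclidean spaces.

We build our examples on non-compact manifolds and then close them up by adding torus leaves. The idea of letting leaves converge to the central fibers of a Heisenberg nilmanifold comes from Thurston's example in~\cite{S}. The use of Newman's theorem in the proof of Theorem~\ref{TS} follows Montgomery~\cite{M} and the moving leaf argument of Edwards, Millett and Sullivan~\cite{EMS}.

\section{Preliminaries}

\subsection{Holonomy and stability}
The {\it holonomy cover} of a leaf $L$ is the cover that corresponds to the kernel of the holonomy homomorphism on $\pi_1(L)$. The following facts are due to Reeb and Epstein; see~\cite{E2,CC} and the summaries in~\cite{BB,Car}.

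\begin{theorem}\label{basic}
Let $\W$ be a compact foliation of a manifold.
\begin{enumerate}
\item A leaf is stable if and only if its holonomy group is finite.
\item Let $T$ be a transversal through $x$. If the leaves that pass near $x$ meet $T$ in a bounded number of points, then the leaf of $x$ is stable.
\item The unstable leaves form a closed nowhere dense set.
\item On the complement of this set, the homeomorphism type of the holonomy cover is locally constant.
\end{enumerate}
\end{theorem}

\subsection{Newman's theorem}
A periodic homeomorphism of a connected manifold that is the identity on a non-empty open set is the identity~\cite{N}. A germ of finite order at a fixed point has arbitrarily small invariant connected neighborhoods. Hence we have the following local version.

\begin{theorem}\label{newman}
Let $g$ be a germ of a homeomorphism of a manifold that fixes $z$ and has finite order. If $z$ is in the closure of the interior of the fixed point set, then $g$ is the identity germ.
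\end{theorem}

\subsection{Facts from differential topology}
We use three classical results.
\begin{enumerate}
\item[(D1)] A smooth fiber bundle with fiber $\R^n$ admits a smooth structure of a Euclidean vector bundle, because $\mathrm{Diff}(\R^n)$ deformation retracts to $O(n)$~\cite{Ste}.
\item[(D2)] The product of a contractible manifold with $\R^5$ is diffeomorphic to a Euclidean space~\cite{St}.
\item[(D3)] A smooth embedding of a closed round ball of $\R^k$ into $S^k$ extends to a diffeomorphism $\R^k\cup\{\infty\}\to S^k$~\cite{P}.
\end{enumerate}

\section{Closing up a foliation with tori}

Given a foliation $\F$ of $O$ and a manifold $Y$, we write $\F\times\mathrm{pt}$ for the foliation of $O\times Y$ with leaves $L\times\{y\}$. It has the same leaves and the same holonomy groups as $\F$.

\begin{theorem}\label{closing}
Let $\F$ be a foliation of dimension $k\ge1$ of a manifold $O$, which need not be compact or connected. Then there are a foliation $\W$ of a closed connected manifold $M$, an open saturated set $U\subset M$, a nilmanifold $Y$ and an integer $j$ such that
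\begin{enumerate}
\item $(U,\W)$ is diffeomorphic to $(O\times\R^j\times Y,\ \F\times\mathrm{pt})$;
\item every leaf outside $U$ is a $k$-torus.
\end{enumerate}
If $\F$ is smooth, then so is $\W$.
\end{theorem}

In particular, $\W$ is compact whenever $\F$ is.

\subsection{Partial foliations}
Let $E$ be a smooth vector bundle of rank $k$ over a closed manifold $P$. A {\it partial foliation} of $(P,E)$ is a triple $(G,\G,a)$, where $G\subset P$ is open, $\G$ is a foliation of $G$, and $a\colon E|_G\to T\G$ is a continuous bundle isomorphism. It is {\it smooth} if $\G$ and $a$ are smooth. Nothing is required at the frontier of $G$. Pullbacks of $E$ will again be denoted by $E$.

\begin{lemma}\label{step}
Let $(G,\G,a)$ be a partial foliation of $(P,E)$. Let $\theta\colon E\to\R^k$ be a smooth fiberwise linear map, and let $D\subset P$ be the open set over which $\theta$ is invertible. Then there are a nilmanifold $Y$ and a partial foliation $(G',\G',a')$ of $(P\times Y,E)$, with $G'=(G\cup D)\times Y$, such that
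\begin{enumerate}
\item $G\times Y$ is saturated, and a diffeomorphism of $G\times Y$ takes $\G\times\mathrm{pt}$ to $\G'$;
\item all other leaves of $\G'$ are $k$-tori.
\end{enumerate}
If $(G,\G,a)$ is smooth, then so is $(G',\G',a')$.
\end{lemma}

\begin{proof}
We may assume that $G\ne P$. Fix an embedding $w$ of $P$ into the unit sphere of some $\R^n$. Let $N$ be the group of triples $(u,v,z)$, where $u\in\R^n$, $z\in\R^k$ and $v$ is a $k\times n$ matrix, with the product
$$
(u,v,z)(u',v',z')=(u+u',\ v+v',\ z+z'-vu').
$$
Its left invariant Maurer--Cartan form is $(du,\,dv,\,dz+v\,du)$. Let $\Lambda$ be the lattice of integer points and $Y=\Lambda\backslash N$. Left invariant vector fields trivialize $TY$, and $N$ acts on $Y$ from the right. The orbits of the central subgroup $\{(0,0,z)\}$ are $k$-tori, which we call {\it central tori}.

{\it Step 1: the leaves.}
Choose a smooth $\R^k$-valued $1$-form $\alpha$ on $G$ with
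\begin{equation}\label{alpha}
\|\alpha\circ a-\theta\|\le\dist(\cdot,P\setminus G).
\end{equation}
To do so, extend $\theta\circ a^{-1}$ from $T\G$ to $TG$ and approximate. In the smooth case no approximation is needed, and we take $\alpha\circ a=\theta$.

For $x\in G$ let $c(x)$ be the $k\times n$ matrix that satisfies $c\,dw=\alpha$ and vanishes on the orthogonal complement of $dw(T_xP)$. Since $|w|=1$, we have $cw=0$. For a smooth function $\e\colon G\to(0,\infty)$, to be chosen below, put
$$
\phi=(w/\e,\ c/\e,\ 0)\colon G\to N .
$$
Using $cw=0$ we find
$$
\phi^{-1}d\phi=\e^{-2}\bigl(\e\,dw-w\,d\e,\ \ \e\,dc-c\,d\e,\ \ \alpha\bigr).
$$
On $G\times Y$ let $\G'$ be the image of $\G\times\mathrm{pt}$ under the diffeomorphism $(x,y)\mapsto(x,y\phi(x))$. Over each $x\in D\setminus G$ let the leaves of $\G'$ be the central tori of $\{x\}\times Y$. The tangent planes to the leaves are the images of the injective linear maps $a'\colon E_x\to T_xP\oplus T_yY$ given by
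\begin{equation}\label{anchor}
a'=\begin{cases}
\bigl(\e^2a;\ (\e\,dw-w\,d\e)\circ a,\ (\e\,dc-c\,d\e)\circ a,\ \alpha\circ a\bigr), & x\in G,\\[2pt]
(0;\ 0,\ 0,\ \theta), & x\in D\setminus G.
\end{cases}
\end{equation}

{\it Step 2: the choice of $\e$.}
The expression
$$
A(\e)=\bigl(\e a,\ (\e\,dw-w\,d\e)\circ a,\ (\e\,dc-c\,d\e)\circ a\bigr)
$$
is linear in $\e$. Let $\{\psi_i\}_{i\ge1}$ be a locally finite smooth partition of unity on $G$ with compact supports, and put $\e=\sum\delta_i\psi_i$. We take $\delta_i>0$ so small that $\delta_i\psi_i$ has $C^i$ norm at most $2^{-i}$ and $\delta_iA(\psi_i)$ has $C^0$ norm at most $2^{-i}$. In the smooth case we ask the same of the $C^i$ norm of $\delta_iA(\psi_i)$.

Extend $\e$ and $A(\e)$ by zero to $P$. Then $\e$ is smooth, and $A(\e)$ is continuous, or smooth in the smooth case. By~\eqref{alpha} and~\eqref{anchor}, $a'$ is continuous on $G'$, or smooth in the smooth case.

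In the smooth case we now have a smooth plane field on $G'$ with an integral manifold through each point, and the Frobenius theorem finishes the proof.

{\it Step 3: charts in the general case.}
Since $\e$ is Lipschitz and $\e a$ is bounded, we have $\|\e^2a\|\le C\dist(\cdot,P\setminus G)$. Consider a curve $(x(t),y(t))$ of bounded speed that is tangent to the plane field and stays in a compact subset of $G'$. It satisfies $|\dot x|\le C'\dist(x,P\setminus G)$. Gronwall's inequality gives two facts:
\begin{enumerate}
\item[(a)] if $x(0)\in G$, then for bounded time $x(t)$ stays in a compact subset of $G$;
\item[(b)] if $x(0)\notin G$, then $x(t)$ is constant, so the curve stays in a central torus.
\end{enumerate}

Near a given point of $G'$ take smooth coordinates $(\xi,\zeta)$, with $\xi\in\R^k$, $|\xi|\le1$ and $|\zeta|\le3$, in which the planes are graphs over the first factor with slope at most $1$. Let $|\zeta|<1$. Rays from $\xi=0$ lift to the leaf through $(0,\zeta)$, by (a) or by compactness of the tori. Hence this leaf contains the graph of a $C^1$ map $g_\zeta$, defined for $|\xi|<1$, with $g_\zeta(0)=\zeta$. Lifts to a leaf are unique, so distinct graphs are disjoint.

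We claim that $g_\zeta$ depends continuously on $\zeta$. If $(0,\zeta)\in G\times Y$, this holds because $\G'$ is a foliation of the open saturated set $G\times Y$. Otherwise let $\zeta_i\to\zeta$. The maps $g_{\zeta_i}$ are equicontinuous, and the graph of any limit is tangent to the plane field. By (b) the limit is $g_\zeta$, which proves the claim.

Thus $(\xi,\zeta)\mapsto(\xi,g_\zeta(\xi))$ is continuous and injective. By invariance of domain it is a foliation chart.
\end{proof}

\subsection{The proof of Theorem~\ref{closing}}
Let $n=\dim O$. There are a product $X$ of two Grassmannians, smooth vector bundles $E$ and $E_1$ over $X$, and a smooth map $g\colon O\to X$ with $g^*E\cong T\F$ and $g^*E_1\cong TO$. Let $\nu$ be a bundle such that $TX\oplus\nu$ is trivial. The total space of $E_1\oplus\nu\oplus\R^{2n+1}$ has tangent bundle stably isomorphic to the pullback of $E_1$. It is an open subset of a sphere bundle $W$ over $X$, and $W$ is closed and connected.

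Take a proper embedding $e\colon O\to\R^{2n+1}$, and embed $O$ in this total space by sending $x$ to the vector $(0,0,e(x))$ over $g(x)$. The normal bundle is stably trivial and has rank $j>n$, so it is trivial. A tubular neighborhood $V\subset W$ is therefore diffeomorphic to $O\times\R^j$, and $E|_V\cong T(\F\times\mathrm{pt})$. This gives a partial foliation of $(W,E)$, which is smooth if $\F$ is.

Choose smooth fiberwise linear maps $\theta_1,\dots,\theta_r\colon E\to\R^k$ such that over each point of $W$ at least one of them is invertible. Apply Lemma~\ref{step} $r$ times, using the pullback of $\theta_i$ at the $i$-th step. We obtain a foliation of the whole of $M=W\times Y$, where $Y=Y_1\times\dots\times Y_r$. Each step preserves the diffeomorphism types of the existing leaves and adds only tori. So the theorem holds with $U=V\times Y$. \qed

\section{The proof of Theorem~\ref{TA}}

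There are countably many closed connected $k$-manifolds up to diffeomorphism. Let $O$ be their disjoint union, foliated by its components. Theorem~\ref{closing} gives a smooth compact foliation of a closed connected manifold in which each of them is a leaf with trivial holonomy.

If all leaves were stable, then by Theorem~\ref{basic}(4) and connectedness all holonomy covers would be homeomorphic. But both $S^k$ and $\mathbb T^k$ are among them. \qed

\section{The proof of Theorem~\ref{TB}}

By Theorem~\ref{closing} it is enough to find an example on a non-compact manifold. Let $L'\to L$ be a finite connected regular cover that fibers over the circle, and let $H$ be its deck group. Then $L'$ carries a nowhere vanishing closed $1$-form $\eta$ with integer periods.

In the regular representation $\R^H$ consider the open cone
$$
A=\{y:\ y_1>0,\ \ y_1>y_h \text{ for all } h\ne1\}.
$$
Its translates by $H$ are disjoint, and $0\in\overline A\setminus A$. Take a smooth function $\psi\ge0$ on $\R^H$ that is positive exactly on $A$. For $y\in\R^H$ define a closed $1$-form on $L'\times S^1$, where $S^1=\R/2\pi\Z$ has coordinate $t$, by
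$$
\zeta_y=\sum_{h\in H}\psi(h^{-1}y)\,h_*\eta-\cos t\,dt .
$$
Let $O'\subset L'\times S^1\times\R^H$ be the open set on which $\zeta_y\ne0$. The equations $dy=0$ and $\zeta_y=0$ define a smooth foliation of $O'$.

This foliation is compact. If $y\in hA$, then $\zeta_y$ vanishes nowhere on the closed manifold $L'\times S^1$, and it is a constant multiple of a form with integer periods. So its leaves are compact. If $y$ lies in no translate of $A$, then the leaves are the sets $L'\times\{(t,y)\}$ with $\cos t\ne0$.

The diagonal action of $H$ on $O'$ is free and preserves the foliation. In $O=O'/H$ the image of $L'\times\{(0,0)\}$ is a leaf diffeomorphic to $L$. Since $\eta$ is not exact, some loop in $L'$ has period $m\ne0$. For $y\in A$ its holonomy fixes $y$ and increases $\sin t$ by $m\psi(y)$. This germ has infinite order at $(t,y)=(0,0)$, so $L$ is unstable. \qed

\section{The proof of Theorem~\ref{TS}}

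\subsection{Counting summands}
Let $k=\dim L$, and let $P\subset L$ be the manifold $S$ with an open ball removed. It is compact and simply connected. Since $S$ is not a homotopy sphere, there are a prime $p$ and $0<i<k$ such that
$$
H_i(P;\Z/p)\cong H_i(S;\Z/p)\ne0 .
$$
A closed $k$-manifold $F$ contains at most $\dim H_i(F;\Z/p)$ disjoint copies of $P$. Indeed, collapsing the complement of the interior of one copy gives a map $F\to S$. It induces an isomorphism on $H_i$ of that copy and is constant on the other copies.

Since $P$ is compact and simply connected, it has a product neighborhood. That is, there are an open transversal disc $T$ through $L$ and an embedding of $P\times T$ that takes each $P\times\{t\}$ into the leaf of $t$. Let $n(t)$ be the number of points of $T$ on that leaf. The function $n$ is lower semicontinuous. Let $B\subset T$ be the set of points that lie on unstable leaves. We will show that $B=\varnothing$.

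\begin{lemma}\label{many}
The function $n$ is bounded on each component of $T\setminus B$. Every neighborhood of a point of $B$ meets infinitely many of these components.
\end{lemma}

\begin{proof}
The leaf of $t$ contains $n(t)$ disjoint copies of $P$, and they lift to its holonomy cover. So the first statement follows from Theorem~\ref{basic}(4).

Suppose that an open neighborhood of $z\in B$ meets only finitely many components. Then $n$ is bounded on a dense subset of this neighborhood, and hence on all of it by semicontinuity. This contradicts Theorem~\ref{basic}(2).
\end{proof}

\subsection{The holonomy at a generic unstable leaf}
Assume that $B\ne\varnothing$. Countably many holonomy maps between open subsets of $T$ represent all holonomy germs. For each of them, the frontier in $B$ of its set of fixed points in $B$ is nowhere dense in $B$. By the Baire theorem there is $y\in B$ such that every holonomy map that fixes $y$ is the identity on a neighborhood of $y$ in $B$.

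Let $h\colon T'\to T$ be an orientation preserving holonomy map that fixes $y$. Shrink $T'$ so that it is open and connected and $h$ is the identity on $B\cap T'$. We will show that $h$ is the identity. Then the holonomy group at $y$ has order at most $2$, which contradicts $y\in B$.

Let $U$ be a component of $T'\setminus B$. Pick $z\in\partial U\cap T'$; it lies in $B$. Define $g\colon T'\to T$ by $g=h$ on $U$ and $g=\mathrm{id}$ elsewhere. This map is continuous. Also $g^{-1}(z)=\{z\}$, because $hU$ is disjoint from $B$.

Compute the local degree of $g$ at $z$ by counting the preimages of a nearby point $w\notin B$. The result is
$$
1-\mathbf 1_U(w)+\mathbf 1_{hU}(w),
$$
so this number does not depend on $w$. By Lemma~\ref{many} we can take $w$ outside $U\cup hU$. Hence $U$ and $hU$ coincide near $z$, and $g$ is a homeomorphism near $z$.

Let $b$ be a bound for $n$ on $U$. The iterates under $g$ of a point of $U$ lie on one leaf, so $g^{b!}=\mathrm{id}$ near $z$. Moreover, $g$ is the identity on the open set $T'\setminus\overline U$, which accumulates at $z$. By Theorem~\ref{newman}, $g=\mathrm{id}$ near $z$.

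Thus the set of points of $U$ near which $h=\mathrm{id}$ is open and non-empty. It is also closed in $U$. Indeed, at a limit point the germ of $h$ belongs to a finite holonomy group, and Theorem~\ref{newman} applies again. Hence $h=\mathrm{id}$ on $U$. Since $U$ was arbitrary, $h=\mathrm{id}$ on $T'$. \qed

\section{Families of caps}

The leaves that accumulate on $L$ in the Main Theorem will be spheres that contain larger and larger pieces of the universal cover $\tL$. To build them we need to embed $\tL$ in a sphere in an equivariant way. We allow the sphere to depend on a parameter.

\subsection{Definition}
Let $\Gamma=\pi_1(L)$ act smoothly and properly on a manifold $\Omega$. A {\it family of caps over $\Omega$} consists of
\begin{enumerate}
\item a smooth $\Gamma$-equivariant bundle $\cS\to\Omega$ with fiber $S^k$, such that $\Gamma$ acts freely on $\cS$;
\item a smooth equivariant open embedding $\tL\times\Omega\to\cS$ that commutes with the projections to $\Omega$.
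\end{enumerate}

\begin{prop}\label{caps}
Let $L$ be as in the Main Theorem. Then $\Gamma$ acts properly, faithfully and isometrically on a complete Riemannian manifold $\Omega$ that is diffeomorphic to some $\R^n$ and carries a family of caps.
\end{prop}

The rest of this section is the proof of this proposition.

\subsection{Manifolds covered by $\R^k$}\label{aspherical}
Take $\Omega=\tL$. The second projection $(\tL\times\tL)/\Gamma\to L$ is a smooth bundle with fiber $\R^k$. By (D1) it is a Euclidean vector bundle. Add a point at infinity to each fiber by stereographic projection, and pull the resulting sphere bundle back to $\tL$. This is a family of caps.

\subsection{Connected sums: the embeddings}
Now let $k\ge3$. The manifold $L$ is obtained from finitely many closed connected manifolds, each covered by $\R^k$ or by $S^k$, as follows. One takes finitely many pairs of disjoint coordinate balls $\{|x|\le2\}$, removes the open unit balls, and joins the two members of each pair by the inversion $x\mapsto x/|x|^2$. A summand $S^1\times S^{k-1}$ comes from a pair of balls in one copy of $S^k$.

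The cover $\tL$ is assembled in the same way from copies $\tL_v$ of $\R^k$ or $S^k$, indexed by the vertices $v$ of a tree. For adjacent vertices $v$ and $w$ let $D_{vw}\subset\tL_v$ be the closed unit ball along whose boundary $\tL_w$ is attached. The group $\Gamma$ acts on the tree, and no non-trivial element preserves an edge. The stabilizer $\Gamma_v$ acts on $\tL_v$ by deck transformations. All choices below are made equivariantly.

If $\tL_v\cong\R^k$, let $X_v=\tL_v$, let $\cS_v\to X_v$ be the bundle from~\ref{aspherical}, and let $x_{vw}\in X_v$ be the center of $D_{vw}$. If $\tL_v\cong S^k$, let $X_v$ be a point, let $\cS_v=\tL_v$, and let $x_{vw}$ be that point. In both cases the fiber $S_{vw}$ of $\cS_v$ over $x_{vw}$ is a standard sphere that contains $\tL_v$.

By (D3) the coordinates around $D_{vw}$ extend to a diffeomorphism $\R^k\cup\{\infty\}\to S_{vw}$. The inversion, written in these coordinates, is a diffeomorphism
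$$
\sigma_{vw}\colon S_{wv}\to S_{vw},\qquad \sigma_{wv}=\sigma_{vw}^{-1}.
$$
It extends the gluing map and takes $S_{wv}\setminus\operatorname{int}D_{wv}$ onto $D_{vw}$.

Define $\Phi_v\colon\tL\to\tL_v$ as follows. If $v=v_0,v_1,\dots,v_m$ is a path without backtracking in the tree, then on the part of $\tL$ that comes from $\tL_{v_m}$ put
$$
\Phi_v=\sigma_{v_0v_1}\circ\dots\circ\sigma_{v_{m-1}v_m}.
$$
These formulas agree near the gluing spheres, so $\Phi_v$ is a local diffeomorphism. Each piece is sent into a ball that was removed from the preceding piece, so $\Phi_v$ is injective. By construction,
\begin{equation}\label{compat}
\Phi_v=\sigma_{vw}\circ\Phi_w\qquad\text{for adjacent $v$ and $w$.}
\end{equation}

\subsection{Connected sums: the parameter space}
Let $\cT$ be the disjoint union of the spaces $X_v$, with an interval attached from $x_{vw}$ to $x_{wv}$ for each edge. It is contractible, and $\Gamma$ acts on it properly and cocompactly. A non-trivial finite subgroup fixes exactly one vertex $v$ of the tree. For this vertex $\tL_v\cong S^k$, since otherwise $\Gamma_v$ is torsion-free. So the subgroup has exactly one fixed point in $\cT$, namely $X_v$.

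The group $\Gamma$ is a free product of finitely many finite groups and torsion-free groups. The kernel $\Gamma_0$ of the homomorphism onto the direct product of the finite factors has finite index and acts freely on $\cT$. Thicken the finite complex $\cT/\Gamma_0$ to an open manifold of the same homotopy type, give it a complete metric, and let $\Omega_0$ be its universal cover. Following Serre (see~\cite[VIII.3]{B}), put
$$
\Omega=\mathrm{Map}_{\Gamma_0}(\Gamma,\Omega_0)\times\R^5\cong\Omega_0^{[\Gamma:\Gamma_0]}\times\R^5 .
$$
The group $\Gamma$ acts on $\Omega$ properly and isometrically. By (D2), $\Omega$ is diffeomorphic to a Euclidean space.

The manifold $\Omega$ has an equivariant triangulation~\cite{I}, and each finite subgroup of $\Gamma$ has a contractible fixed point set in $\cT$. Induction over the skeleta gives a continuous equivariant map $u\colon\Omega\to\cT$. It follows that the action on $\Omega$ is faithful. Otherwise its kernel would be a non-trivial finite group, so $u(\Omega)$ would be a single point, fixed by the infinite group $\Gamma$.

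\subsection{Connected sums: the bundle}
Let $\cT_v\subset\cT$ be the open set made of $X_v$ and the adjacent two thirds of each interval attached to it. Put $\Omega_v=u^{-1}(\cT_v)$. These sets cover $\Omega$. Two of them meet only if the vertices are adjacent, and no three of them meet.

Let $u_v\colon\Omega_v\to X_v$ be $u$ followed by the collapse of the intervals. It equals $x_{vw}$ on a neighborhood of the closure of $\Omega_v\cap\Omega_w$ in $\Omega_v$. If $X_v$ is not a point, then $\Gamma_v$ is torsion-free and acts freely on $\Omega_v$. So $u_v$ descends to a map of manifolds $\Omega_v/\Gamma_v\to X_v/\Gamma_v$. By approximation we make $u_v$ smooth, keeping it equivariant and unchanged on the overlaps.

Over $\Omega_v$ take the bundle $u_v^*\cS_v$. It contains $\tL_v\times\Omega_v$ as an open subset, and we embed $\tL\times\Omega_v$ by $\Phi_v\times\mathrm{id}$. Over $\Omega_v\cap\Omega_w$ the two bundles are products, with fibers $S_{vw}$ and $S_{wv}$, and we glue them by $\sigma_{vw}$. By~\eqref{compat} the embeddings agree. This defines the equivariant bundle $\cS\to\Omega$ and the embedding of $\tL\times\Omega$.

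Finally, suppose that $\omega\in\Omega$ has a non-trivial stabilizer. This stabilizer is finite, so $u(\omega)=X_v$ for a vertex with $\tL_v\cong S^k$. The stabilizer then lies in $\Gamma_v$, which acts freely on the fiber $\tL_v$. Hence $\Gamma$ acts freely on $\cS$. This proves Proposition~\ref{caps}. \qed

\section{The proof of the Main Theorem}

By Theorem~\ref{closing} it is again enough to construct the foliation on a non-compact manifold. Let $\Omega\cong\R^n$ and $\cS$ be given by Proposition~\ref{caps}.

\subsection{The suspension}
Let $\cP=(\tL\times\Omega)/\Gamma$, and let $p\colon\cP\to L$ be the projection. Give $\cP$ the complete metric induced by a metric on $L$ and the metric on $\Omega$. Let $H$ be the plane field tangent to the images of the sets $\tL\times\{\omega\}$. Then $dp$ is an isometry on $H$.

Approximate the distance to a fixed point of $\cP$ within $1$ by a smooth function $d$ with $\|\nabla d\|\le2$. Put $\beta=\log(2+d)$. Then
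\begin{equation}\label{beta}
\beta(v)\to+\infty\quad\text{and}\quad\|\nabla\beta(v)\|\to0\qquad\text{as $v\to\infty$ in $\cP$.}
\end{equation}

We enlarge $\cP$ in two ways. First, $\cP$ is an open subset of the manifold $\cS/\Gamma$. The images of the fibers of $\cS$ form a smooth compact foliation of $\cS/\Gamma$, and on $\cP$ this foliation is tangent to $H$.

Second, $\cP$ is an open subset of the sphere bundle
$$
\Sigma=\bigl(\tL\times(\Omega\cup\{\infty\})\bigr)/\Gamma=\cP\sqcup L_\infty ,
$$
where $L_\infty\cong L$ is the section at infinity. So far $\Sigma$ is only a topological manifold.

\begin{lemma}\label{smoothing}
The smooth structure of $\cP$ extends to $\Sigma$ in such a way that $L_\infty$ is a smooth submanifold diffeomorphic to $L$, and $H$ extends continuously to $\Sigma$ with $H=TL_\infty$ along $L_\infty$.
\end{lemma}

\begin{proof}
By (D1) we can regard $p$ as a Euclidean vector bundle. Fix a metric connection on it. Let $m(r)\ge1$ be a continuous increasing function that bounds the norm of the vertical component of every unit vector of $H$ at every point $v$ with $|v|\le r$. Choose a smooth function $\delta$ with $0<\delta(r)\le e^{-r}/m(r)$, and put $\varrho(r)=\int_r^\infty\delta$.

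The map
$$
v\mapsto\varrho(|v|)\,v/|v|,\qquad \infty\mapsto0,
$$
is a homeomorphism from a neighborhood of $L_\infty$ onto a neighborhood of the zero section. It is a diffeomorphism away from $L_\infty$. We use it to define the smooth structure near $L_\infty$.

This map commutes with parallel transport. So at a point with $|v|=r\ge1$, the image of a unit vector of $H$ has vertical component of norm at most
$$
\max\{\delta(r),\ \varrho(r)/r\}\,m(r)\le e^{-r},
$$
while its projection to $L$ is still a unit vector. Hence $H$ converges to the tangent plane of the zero section.
\end{proof}

\subsection{The manifold}
Glue $\Sigma\times\R$ to $(\cS/\Gamma)\times\R$ along $\cP\times\R$ by the diffeomorphism
$$
(v,t)\mapsto(v,\ t-\beta(v)),
$$
and call the result $O$. The graph of the gluing map is closed in the product of the two pieces. Indeed, suppose that both $(v_i,t_i)$ and $(v_i,t_i-\beta(v_i))$ converge. Then $\beta(v_i)$ is bounded, so by~\eqref{beta} the points $v_i$ stay in a compact subset of $\cP$. Therefore $O$ is a Hausdorff smooth manifold.

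\subsection{The foliation}
The manifold $O$ is the disjoint union of $(\cS/\Gamma)\times\R$ and $L_\infty\times\R$. On the first set take the leaves of $\cS/\Gamma$ times points. On the second take the leaves $L_\infty\times\{t\}$. All these leaves are compact smooth submanifolds. We only need to check that they form a foliation near $L_\infty\times\R$.

In the piece $\Sigma\times\R$, the leaves that meet $\cP\times\R$ are the graphs $t=\beta+\mathrm{const}$ over the integral manifolds of $H$. Their tangent planes are
$$
\{(\xi,\ d\beta(\xi)):\ \xi\in H\}.
$$
By Lemma~\ref{smoothing} and~\eqref{beta}, these planes converge to $TL_\infty\oplus0$ at the points of $L_\infty\times\R$. So the tangent plane field is continuous.

To obtain charts, let $\Delta\subset\tL$ be a small open ball with center $x_0$. On $\Delta\times(\Omega\cup\{\infty\})\times\R$ consider the map
$$
(x,\omega,t)\mapsto\bigl([x,\omega],\ t+\beta[x,\omega]-\beta[x_0,\omega]\bigr),
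$$
where the difference of the values of $\beta$ is taken to be $0$ for $\omega=\infty$. By~\eqref{beta} this difference is continuous. So the map is a homeomorphism onto an open subset of $\Sigma\times\R$. It takes each set $\Delta\times\{(\omega,t)\}$ onto an open subset of a leaf. Thus we have a compact foliation of $O$.

\subsection{The holonomy}
Use $\{x_0\}\times(\Omega\cup\{\infty\})\times\R$ as a transversal to the leaf $L_\infty\times\{0\}\cong L$. The holonomy along the projection of a path from $x_0$ to $\gamma x_0$, $\gamma\in\Gamma$, is the germ at $(\infty,0)$ of
$$
(\omega,t)\mapsto\bigl(\gamma^{-1}\omega,\ t+\beta[\gamma x_0,\omega]-\beta[x_0,\omega]\bigr).
$$
If this germ is trivial, then $\gamma$ is the identity on a non-empty open subset of $\Omega$. Since $\gamma$ is an isometry and the action is faithful, $\gamma=1$.

So the holonomy homomorphism of $L$ is injective. Its image is infinite, and $L$ is unstable. Theorem~\ref{closing} now gives a compact foliation of a closed connected manifold that has the same leaf with the same holonomy. \qed

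\end{document}
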